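# Which smooth maps are inductions? The Joris–Preissmann problem in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth map $f$ is a pseudo-immersion if every continuous map $g$ with $f\circ g$ smooth is itself smooth. The locally injective pseudo-immersions are the local inductions of diffeology. Joris and Preissmann classified pseudo-immersions with one-dimensional source in 1987. We characterize them in all dimensions among Nash maps and analytic maps of finite multiplicity, by a test on real analytic surface germs. The key result is that the smoothness of a function on a closed semianalytic set can be tested on analytic plots alone. We also prove that every $C^\infty$ pseudo-immersion between manifolds of equal dimension is a local diffeomorphism. We deduce explicit classifications, one of which depends on the genus of a complex curve, and show that the surface test fails for general analytic maps.

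## 1. Introduction

Throughout, *smooth* means $C^\infty$ and *analytic* means real analytic. A *plot* in a set $X\subset\mathbb R^m$ is a smooth map from an open subset of some $\mathbb R^d$ to $\mathbb R^m$ with image in $X$. We call it a $d$-plot when $d$ matters. A function on $X$ is *diffeologically smooth* if its composite with every plot is smooth.

A smooth map $f$ between manifolds is an *induction* if every map $g$ from a manifold for which $f\circ g$ is smooth is itself smooth. It is a *pseudo-immersion* if this holds for all continuous $g$. The images of inductions are the submanifolds of diffeology [IZ].

Ahmadi [Ah, §4] shows that diffeological immersions have the lifting property that defines pseudo-immersions. He also records that inductions between manifolds need not be immersions. Indeed, by Joris's theorem [Jo], $t\mapsto(t^2,t^3)$ is an induction. This leaves the basic question: which smooth maps are pseudo-immersions, or local inductions?

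### Previous results

Joris posed the problem for one-dimensional sources (see [AM]). After work of Duncan, Krantz and Parks [DKP], Joris and Preissmann [JP1] solved that case by a gcd condition on the Taylor series. They also proved that pseudo-immersions $\mathbb R^2\to\mathbb R^2$ are local diffeomorphisms, and that $a\mapsto(a^2,a^3)$ is a pseudo-immersion on $\mathbb C$ but not on the quaternions.

In [JP2] they found further examples, including a pseudo-immersion that is not locally injective. Karshon, Miyamoto and Watts [KMW] showed that the local inductions are exactly the locally injective pseudo-immersions. For sources of one real or complex variable, the theory has been extended to ultradifferentiable classes [Th, NRS].

Rainer [R1] determined the diffeologically smooth functions on large classes of closed sets with dense interior. The image of a map into a space of higher dimension is not such a set.

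To my knowledge, no general criterion was known for sources of dimension at least two, even for polynomial maps, and the equidimensional case was open in dimensions at least three.

### New results

**Theorem A.** *Let $X$ be a closed semianalytic subset of an open set in $\mathbb R^m$, and let $\phi:X\to\mathbb R$ be any function. If $\phi\circ F$ is smooth for every analytic plot $F$ in $X$, then $\phi$ is diffeologically smooth. In particular, this holds if $\phi\circ F$ is analytic for every analytic $2$-plot $F$.*

An analytic map $f$ is *Nash* if its graph is semialgebraic. Polynomial maps are Nash. The map has *finite multiplicity* at $a$ if $a$ is isolated in its fibre under the complexification $f_{\mathbb C}$.

**Theorem B.** *Let $U\subset\mathbb R^n$ be open and let $f:U\to\mathbb R^m$ be analytic. Suppose that near each point $f$ is Nash or has finite multiplicity. The following are equivalent.*

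- (a) *$f$ is a pseudo-immersion.*
- (b) *$f$ is a local induction.*
- (c) *Every continuous germ $g:(\mathbb R^2,0)\to U$ with $f\circ g$ analytic is analytic.*

The next theorem assumes no analyticity.

**Theorem C.** *Every pseudo-immersion between manifolds of the same dimension is a local diffeomorphism.*

These theorems give explicit classifications.

**Theorem D.**

1. *A holomorphic homeomorphism between complex analytic sets is a diffeomorphism of diffeological spaces. Hence a holomorphic map is a pseudo-immersion if and only if it is locally injective, and an analytic map with locally injective complexification is a local induction.*
2. *An analytic germ $f:(\mathbb R^2,0)\to(\mathbb R^m,0)$ of finite multiplicity is an induction near $0$ if and only if $f_{\mathbb C}$ is generically one-to-one and is injective on the complexification of every real analytic curve germ at $0$, reducible or not.*
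3. *Let $P\in\mathbb R[x,y]$ have an isolated real zero at $0$. Then $f_P=(P,xP,yP)$ is an induction near $0$ if and only if no irreducible component through $0$ of the complex algebraic curve $P=0$ is rational.*

For example, take $P=x^2+y^2+x^k$. The curve $P=0$ is birational to $w^2=-1-x^{k-2}$, which has genus $0$ for $k=4$ and genus $1$ for $k=6$. In both cases $f_P$ is a topological embedding and an immersion off $0$. So for real functions $u,v$, the implication
$$P(u,v),\ uP(u,v),\ vP(u,v)\ \text{smooth}\quad\Longrightarrow\quad u,v\ \text{smooth}$$
is false for $k=4$ and true for $k=6$.

The surfaces in (c) cannot be replaced by curves. Near $0$ every $f_P$ passes the test on curves, because a bounded meromorphic function of one variable is analytic. The hypotheses on $f$ and $X$ cannot be dropped either.

**Theorem E.** *There is an injective analytic map from an open subset of $\mathbb R^4$ to $\mathbb R^7$ that satisfies (c) but is not a pseudo-immersion. Theorem A fails for some compact subanalytic set.*

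We do not classify arbitrary smooth germs with $m>n\ge2$. Theorem E shows that analytic tests cannot do so.

Theorem A has one more consequence. Let $X\subset\mathbb R^m$ be closed and semianalytic with dense interior, and suppose each point of $X$ has a neighbourhood basis meeting the interior in connected sets. By Theorem A and [R1, Corollary 1.17], a function on $X$ that is analytic along all analytic $2$-plots extends analytically to a neighbourhood of $X$. Rainer [R2] proved a result of this kind for Lipschitz sets and asked for a subanalytic analogue. This gives one for semianalytic sets.

**Sources of the methods.** Section 3 turns a smooth curve into a convergent power series over Robinson's asymptotic field [LR], and then adapts the scheme of Artin's approximation theorem [Ar]. Holomorphic approximation was used earlier for Joris's theorem by "fedja" and Thilliez [Th]. Lemma 5.1 is a variant of the curve lemmas of [Bo, KM]. The divergent series in Section 7 is modelled on Gabrielov's examples [Ga].

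## 2. Quoted results

Besides basic local analytic geometry, we use the following.

**(T1)** A closed semianalytic set is locally a finite union of sets $\{p_1\ge0,\dots,p_l\ge0\}$ with $p_i$ analytic. If a set is described by finitely many sign conditions on functions analytic in $y$ and polynomial in $x$, its projection to $y$-space is semianalytic [BM, §2].

**(T2)** (Łojasiewicz.) Let $\theta\ge0$ be continuous and subanalytic on a compact subanalytic set, with zero set $Y\neq\emptyset$. Then $\operatorname{dist}(\cdot,Y)\le C\theta^\alpha$ for some $C,\alpha>0$ [BM, §6].

**(T3)** (Hironaka.) A compact subanalytic set is the image of a compact analytic manifold under an analytic map. A nonzero analytic function on a connected analytic manifold becomes locally a monomial times a unit after composition with a suitable proper surjective analytic map from a manifold [BM, Theorem 0.1 and §4].

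**(T4)** A function on an open subset of $\mathbb R^d$ is smooth if it is smooth along every smooth curve [Bo]. For $d\ge2$, it is analytic if its restriction to every affine plane is analytic [BS].

**(T5)** (Marchaud.) Write $\Delta^k_\delta g(t)=\sum_{i=0}^k(-1)^{k-i}\binom ki g(t+i\delta)$. If $g$ is continuous and $|\Delta_\delta^kg|\le C\delta^{\lambda}$ on an interval for all small $\delta>0$, where $0<\lambda<k$, then $g$ is $C^l$ in its interior for every integer $l<\lambda$ [DL, Chapters 2 and 6].

**(T6)** (Jacobian criterion.) Let $\mathfrak p\subset\mathbb R\{x_1,\dots,x_m\}$ be a prime of height $c$. There are $q_1,\dots,q_c\in\mathfrak p$, a $c\times c$ minor $J\notin\mathfrak p$ of their Jacobian matrix, and $u\notin\mathfrak p$ with $u\mathfrak p\subset(q_1,\dots,q_c)$ [To, Chapter II]. For $c=0$ take $J=u=1$.

**(T7)** (Artin.) If a system of analytic equations has a formal solution, it has a convergent solution with the same constant term [Ar].

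**(T8)** (Gabrielov.) Let $\psi:(\mathbb C^2,0)\to(\mathbb C^2,0)$ be holomorphic with Jacobian not identically zero. If $B$ is a formal series and $B\circ\psi$ converges, then $B$ converges [Ga, EH].

We also use that divisibility of one convergent series by another can be tested in the ring of formal series.

## 3. Approximating smooth curves by analytic plots

**Proposition 3.1.** *Let $X$ be as in Theorem A, and let $h$ be a smooth curve in $X$ defined near $t_0$. Let $t_j\to t_0$, let $r_j\to0$ with $r_j>0$, and let $N\in\mathbb N$. After passing to a subsequence, there are an analytic plot $F:V\times(-\varepsilon,\varepsilon)\to X$, with $V$ a neighbourhood of $0$ in some $\mathbb R^p$, and points $\mu_j\to0$ of $V$, such that*
$$|h(t_j+r_js)-F(\mu_j,s)|\le r_j^N\qquad(|s|<\varepsilon).$$

The point is that one plot $F$ serves for all $j$ and lies exactly in $X$.

*Proof.* Assume $h(t_0)=0$ and $r_j<1/2$. Put $\mathcal O=\mathbb R\{x_1,\dots,x_m\}$, and regard its elements also as holomorphic germs. By (T1), near $0$,
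$$X=\bigcup_a\bigcap_b\{p_{ab}\ge0\}$$
with finitely many $p_{ab}\in\mathcal O$.

**Step 1: a valued field.** Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. Until the end of Step 4, limits in $j$ and the words "almost all $j$" refer to $\mathcal U$. For a complex sequence $x=(x_j)$ put
$$\|x\|=\lim_j|x_j|^{1/\log_2(1/r_j)}\in[0,\infty].$$
Thus $\|(r_j^k)\|=2^{-k}$, bounded sequences have norm at most $1$, and $\|x\|<1$ implies $x_j\to0$. Call $x$ *negligible* if $\|x\|=0$.

The sequences of finite norm, modulo negligible ones, form a field $K_{\mathbb C}$ with non-archimedean absolute value $\|\cdot\|$. Write $[x_j]$ for the class of a sequence, and $K$ for the subfield of classes of real sequences.

Both fields are complete. Indeed, if $\|x^{(k)}\|<2^{-k}$, choose representatives with $|x_j^{(k)}|\le r_j^k$ for all $j$. Then $\sum_kx^{(k)}$ converges to $[\sum_kx_j^{(k)}]$.

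Let $T=K\langle s\rangle$ be the Tate algebra of series $\sum c_ks^k$ with $\|c_k\|\to0$. It is a domain, complete for the multiplicative norm $\max_k\|c_k\|$. By Weierstrass preparation and division [BGR, §5.2], every nonzero element of $T$ is $\omega$ times a unit of norm $1$, where
$$\omega\in K[s],\qquad T=\omega T+K[s].\tag{1}$$
An element $G\in T$ can be evaluated at any $z\in K_{\mathbb C}$ with $\|z\|\le1$, and $\|G(z)\|\le\|G\|$. If $G\ne0$, it has finitely many zeros.

**Step 2: the curve as a power series.** Call $G\in T^m$ *small* if $G(0)$ is represented by a sequence tending to $0$ and $\|G-G(0)\|<1$. For such $G$ and $p\in\mathcal O$, define
$$p(G)=\sum_\alpha\frac{(\partial^\alpha p)(G(0))}{\alpha!}\,(G-G(0))^\alpha,$$
where $\partial^\alpha p$ is applied termwise to a representative of $G(0)$. Each coefficient is represented by a bounded sequence. So the series converges in $T$, and $\|p(G)\|\le1$. Taylor's formula gives
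$$p(G)(z)=[p(x_j)]\quad\text{whenever }\|z\|\le1\text{ and }G(z)=[x_j].\tag{2}$$

Elements of $T$ are determined by their values, so $p\mapsto p(G)$ is a ring homomorphism. Writing $p(x)-p(y)=\sum_i(x_i-y_i)p_i(x,y)$ with $p_i$ analytic, we also get, for small $G$ and $G'$,
$$p(G)-p(G')=\sum_i(G_i-G_i')E_i,\qquad E_i\in T,\quad\|E_i\|\le1.\tag{3}$$

Define
$$H=\sum_{k\ge0}\Big[\frac{h^{(k)}(t_j)\,r_j^k}{k!}\Big]s^k.$$
The $k$th coefficient has norm at most $2^{-k}$, so $H\in T^m$ is small. By Taylor's formula,
$$H([s_j])=[h(t_j+r_js_j)]\qquad(s_j\in[-1,1]).\tag{4}$$
The ideal $\mathfrak p=\{p\in\mathcal O:p(H)=0\}$ is prime. Choose $q=(q_1,\dots,q_c)$, $J$ and $u$ as in (T6), and put
$$D=Ju\prod_{p_{ab}\notin\mathfrak p}p_{ab}.$$
Then $q(H)=0$ and $D(H)\ne0$.

**Step 3: a correction map.** This step is Tougeron's implicit function theorem [To]. Since $J$ divides $D$, there is an $m\times c$ matrix $\Lambda$ over $\mathcal O$ with $q'\Lambda=D\cdot I$. Hence
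$$q\big(x+D(x)\Lambda(x)w\big)=q(x)+D(x)^2\big(w+R(x,w)\big),$$
where $R$ is analytic and $R=O(|w|^2)$. Solve $w+R(x,w)=-e$ for $w=w(x,e)$, and put $S(x,e)=x+D(x)\Lambda(x)w(x,e)$. This analytic germ satisfies
$$q(S(x,e))=q(x)-D(x)^2e,\qquad|S(x,e)-x|\le C|D(x)|\,|e|.\tag{5}$$
In particular, $p(S(x,e))=p(x)(1+O(|e|))$ for each divisor $p$ of $D$.

Put
$$\nu(x)=\min_a\sum_{b\,:\,p_{ab}\notin\mathfrak p}\max(-p_{ab}(x),0).$$
Fix a small $\kappa\in(0,1)$ such that all the germs above are holomorphic near $\{|x|\le\kappa,\ |e|\le\kappa\}$. If $\kappa$ is small enough, then for real $(x,e)$ in this set,
$$D(x)\ne0,\quad q(x)=D(x)^2e,\quad\nu(x)=0\quad\Longrightarrow\quad S(x,e)\in X.\tag{6}$$
Indeed, at $y=S(x,e)$ we have $q(y)=0$ and $u(y)\ne0$, so every $p_{ab}\in\mathfrak p$ vanishes at $y$. Every other $p_{ab}$ divides $D$, so it has the same sign at $y$ as at $x$.

**Step 4: polynomial approximation.** Put $\eta=2^{-2N-2}$. Apply (1) to $D(H)^2$, and write $H=\omega G+P_0$ with $G\in T^m$ and $P_0\in K[s]^m$. Replacing $G$ by a long truncation gives $P\in K[s]^m$ with
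$$P-H=D(H)^2E,\qquad\|E\|\le\eta.$$
Then $P$ is small. By (3), for each $p\in\mathcal O$ the difference $p(P)-p(H)$ is $D(H)^2$ times an element of norm at most $\eta$. Therefore
$$p(P)=p(H)(1+E_p)\ \text{ for }p\mid D,\qquad q(P)=D(P)^2E',\tag{7}$$
with $\|E_p\|,\|E'\|\le\eta$.

Let $L$ be a closed ball about $0$ in the space of real polynomial maps $Q:\mathbb R\to\mathbb R^m$ of degree at most $\max(\deg P,1)$. Take it so small that $|Q(z)|\le\kappa$ for $Q\in L$ and complex $|z|\le1$. Define a continuous subanalytic function on $L$ by
$$\theta(Q)=\max_{z\in\mathbb C,\,|z|\le1}\max\big(|q(Q(z))|-\kappa|D(Q(z))|^2,\,0\big)+\max_{s\in[-1,1]}\nu(Q(s)),$$
and let $Y=\theta^{-1}(0)$.

Represent $P$, coefficient by coefficient, by real polynomial maps $P_j$. Then $P_j\to0$, so $P_j\in L$ for almost all $j$. We claim that $\theta(P_j)$ is negligible.

Let $z_j$ realize the first maximum. By (2) and (7),
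$$q(P_j(z_j))=D(P_j(z_j))^2e_j+\text{negligible},\qquad e_j\to0.$$
So the first term of $\theta(P_j)$ is negligible.

Let $s_j$ realize the second maximum, and put $x_j=h(t_j+r_js_j)\in X$. There is one index $a$ such that $p_{ab}(x_j)\ge0$ for all $b$ and almost all $j$. For $p_{ab}\notin\mathfrak p$, equations (2), (4) and (7) give
$$p_{ab}(P_j(s_j))=p_{ab}(x_j)(1+o(1))+\text{negligible}.$$
So the second term is negligible too. This proves the claim.

By continuity, $0\in Y$. By (T2), $\operatorname{dist}(P_j,Y)$ is negligible. We may therefore change the representatives so that $P_j\in Y$.

Since $D(P)\ne0$ in $T$, it is nonzero at some real number in $[-1,1]$. Thus $D\circ P_j\not\equiv0$ for almost all $j$. Evaluating the bounds $\|P-H\|\le\eta$ and $\|q(P)\|\le\eta$ at maximizing points gives, for almost all $j$,
$$|P_j(s)-h(t_j+r_js)|\le r_j^{2N+1},\qquad|q(P_j(s))|\le r_j^{2N+1}\qquad(s\in[-1,1]).\tag{8}$$
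Pass to a subsequence on which all these statements hold. The ultrafilter is no longer needed.

**Step 5: a single analytic plot.** By (T3), $Y$ is the image of an analytic map $\mu\mapsto Q_\mu$ on a compact analytic manifold $M$. Choose $\mu_j$ with $Q_{\mu_j}=P_j$. Pass to a subsequence lying in one component of $M$, and discard the other components. Put
$$A(\mu,z)=q(Q_\mu(z)),\qquad B(\mu,z)=D(Q_\mu(z))^2,\qquad\beta(\mu)=\int_{|z|=1}|B(\mu,z)|^2\,|dz|.$$
The function $\beta\ge0$ is analytic and not identically zero.

Apply the second part of (T3) to $\beta$, lift the $\mu_j$, and take a convergent subsequence. In coordinates centred at its limit, we have $\mu_j\to0$ and $\beta=\mu^{2\gamma}\cdot\text{unit}$ for some multi-index $\gamma$.

For real $\mu$ and $|z|\le1/2$, the definition of $Y$ and Cauchy's formula give
$$|A|\le\kappa|B|\le C|\mu^\gamma|.$$
Hence $A=\mu^\gamma A_1$ and $B=\mu^\gamma B_1$. By the identity theorem in $z$, the quotients $A_1,B_1$ are holomorphic near $\{0\}\times\{|z|\le1\}$. Since $\beta/\mu^{2\gamma}$ is a unit, $B_1(0,\cdot)\not\equiv0$.

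So near $(0,0)$, the function $B_1$ is a unit times a Weierstrass polynomial $W$ in $z$. Divide the components of $A_1$ by $W$. For small real $\mu$ we have $|A_1|\le\kappa|B_1|$, so the remainders vanish at all roots of $W(\mu,\cdot)$, with multiplicity. They therefore vanish for real $\mu$, and hence identically.

Thus $e=A_1/B_1$ is holomorphic near $(0,0)$. At real points it is real and $|e|\le\kappa$. Define
$$F(\mu,s)=S\big(Q_\mu(s),e(\mu,s)\big).$$
This map is analytic near $(0,0)$. By (6) it takes values in $X$ on the dense set where $B\ne0$. Since $X$ is closed, it is a plot in $X$.

Finally, if $q=D^2e$ and $|e|\le1$, then $|D||e|\le|q|^{1/2}$. So (5) and (8) give
$$|F(\mu_j,s)-h(t_j+r_js)|\le Cr_j^{N+1/2}+r_j^{2N+1}\le r_j^N$$
for large $j$. ∎

## 4. Proofs of Theorems A and B

*Proof of Theorem A.* By (T4), the last assertion follows from the first, and it suffices to show that $g=\phi\circ h$ is smooth for each smooth curve $h$ in $X$. Fix $t_0$. Intersecting $X$ with a small closed ball about $h(t_0)$, we may assume that $X$ is compact.

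First, $\phi$ is Hölder continuous. Take a surjection $\pi:M\to X$ as in (T3). By hypothesis $\phi\circ\pi$ is smooth. So $\phi(\pi(a))-\phi(\pi(b))$ is a Lipschitz function on $M\times M$, and it vanishes on the zero set of the analytic function $|\pi(a)-\pi(b)|^2$. By (T2), there is $\alpha>0$ with
$$|\phi(x)-\phi(y)|\le C|x-y|^\alpha\qquad(x,y\in X).$$

Fix $k\ge1$. We claim that $|\Delta^k_\delta g(t)|\le C\delta^{k/2}$ for $t$ near $t_0$ and small $\delta>0$. Otherwise there are $t_j\to t_0$ and $\delta_j\to0$ with
$$|\Delta^k_{\delta_j}g(t_j)|>j\,\delta_j^{k/2}.$$
Apply Proposition 3.1 with $r_j=\delta_j^{1/2}$ and $N\ge k/\alpha$. Along a subsequence,
$$g(t_j+i\delta_j)=(\phi\circ F)(\mu_j,ir_j)+O(r_j^k)\qquad(0\le i\le k).$$
Since $\phi\circ F$ is smooth near $(0,0)$, its $k$th difference in $s$ with step $r_j$ is $O(r_j^k)$, uniformly in $\mu_j$. Thus $\Delta^k_{\delta_j}g(t_j)=O(\delta_j^{k/2})$, a contradiction.

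By (T5), $g$ is $C^l$ near $t_0$ for all $l<k/2$. Since $t_0$ and $k$ were arbitrary, $g$ is smooth. ∎

**Lemma 4.1.** *An analytic map $f$ that satisfies (a) or (c) is locally injective.*

*Proof.* Suppose $f$ is not injective near $a$. Apply curve selection to $\{(x,x'):x\ne x',\ f(x)=f(x')\}$ at $(a,a)$. This gives distinct analytic germs $\gamma_1,\gamma_2:(\mathbb R,0)\to(U,a)$ with $f\circ\gamma_1=f\circ\gamma_2$. Put $g(s,t)=\gamma_1(t)$ for $t\le0$ and $g(s,t)=\gamma_2(t)$ for $t\ge0$. Then $g$ is continuous and $f\circ g$ is analytic. But $g$ is not smooth, because $\gamma_1$ and $\gamma_2$ have different Taylor series. ∎

**Lemma 4.2.** *Under the hypothesis of Theorem B, $f(B)$ is semianalytic for every sufficiently small closed ball $B$ centred at a given point.*

*Proof.* In the Nash case this is the Tarski–Seidenberg theorem. Otherwise, take the point and its image to be $0$. Finite multiplicity means that $\mathbb R\{x\}$ is a finite $\mathbb R\{y\}$-module via $y=f(x)$. So there are Weierstrass polynomials $W_i(y,x_i)$ in $x_i$ with $W_i(f(x),x_i)=0$.

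Divide the components of $y-f(x)$ successively by $W_1,\dots,W_n$. The remainders and the $W_i$ belong to $\mathbb R\{y\}[x]$, and together they define the graph of $f$ near $0$. Add the inequality defining $B$ and apply (T1). ∎

*Proof of Theorem B.* The implication (b)⇒(a) is immediate.

(a)⇒(c). Let $g$ be continuous with $h=f\circ g$ analytic. By (a), $g$ is smooth. Its Taylor series is a formal solution of $f(x)=h(s,t)$. By (T7) there is an analytic solution $g_1$ with $g_1(0)=g(0)$. By Lemma 4.1, $g=g_1$ near $0$.

(c)⇒(b). By Lemmas 4.1 and 4.2, each point is the centre of a closed ball $B$ on which $f$ is injective and for which $X=f(B)$ is semianalytic. The inverse $\phi:X\to B$ is continuous. For any analytic $2$-plot $F$ in $X$, the map $\phi\circ F$ is continuous and $f\circ\phi\circ F=F$, so $\phi\circ F$ is analytic by (c).

By Theorem A, $\phi$ is diffeologically smooth. If $g$ takes values in the interior of $B$ and $f\circ g$ is smooth, then $g=\phi\circ(f\circ g)$ is smooth. ∎

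## 5. Proof of Theorem C

Let $f:U\to\mathbb R^n$ be a pseudo-immersion on an open ball $U\subset\mathbb R^n$ centred at $0$. We show that $f'(0)$ is invertible. Call $x$ *regular* if $f'(x)$ is invertible.

Call a continuous path $g:[0,1]\to U$ a *lifted segment* if $f\circ g$ is affine, and put $\ell(g)=|f(g(1))-f(g(0))|$. Fix a smooth $\chi:[0,1]\to[0,1]$ that equals $0$ near $0$, equals $1$ near $1$, and satisfies $\chi(t)=t$ near $1/2$.

**Lemma 5.1.** *Let $g_j$ be lifted segments, and let $\tau_j>0$ with $\sum\tau_j<\infty$. Suppose that $j^k\max|g_j|\to0$ and $\tau_j^{-k}\ell(g_j)\to0$ for every $k$. Then the paths $t\mapsto g_j(\chi(t/\tau_j))$, $0\le t\le\tau_j$, have a common Lipschitz constant.*

*Proof.* Traverse these paths in order. Between the $j$th path and the next, insert
$$t\mapsto g_j(1)+\chi(j^2t)\big(g_{j+1}(0)-g_j(1)\big),\qquad0\le t\le j^{-2}.$$
The resulting path tends to $0$ at a finite time $t_\infty$. Extend it by constants to a continuous map $G:\mathbb R\to U$.

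The map $f\circ G$ is smooth away from $t_\infty$. By the hypotheses, all its derivatives of positive order tend to $0$ at $t_\infty$. So $f\circ G$ is smooth, and therefore $G$ is smooth. Being constant near $\pm\infty$, it is Lipschitz. ∎

**Step 1: a Hölder estimate.** There are $\varepsilon>0$ and $N\ge1$ such that every lifted segment in $B(0,\varepsilon)\subset U$ satisfies
$$|g(1)-g(0)|\le\ell(g)^{1/N}.\tag{9}$$
Otherwise there are lifted segments $g_j$ in $B(0,2^{-j})$ with $\ell(g_j)<d_j^{\,j}$, where $d_j=|g_j(1)-g_j(0)|$ and $0<d_j\le2^{1-j}$. Lemma 5.1 applies with $\tau_j=d_j^2$. But the $j$th path has Lipschitz constant at least $1/d_j$, which tends to infinity.

**Step 2: local inverses on balls of a fixed radius.** Fix $R>0$ with $R^{1/N}<\varepsilon/2$. Let $x$ be a regular point with $|x|<\varepsilon/2$. We claim that there is a smooth map
$$\sigma:B(f(x),R)\to B(0,\varepsilon),\qquad f\circ\sigma=\mathrm{id},\qquad\sigma(f(x))=x.$$

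The image of a smooth section consists of regular points. So two smooth sections on a connected open set that agree at one point agree everywhere. Hence there is a largest radius $R'\in(0,R]$ such that $\sigma$ exists on $B'=B(f(x),R')$. Suppose $R'<R$.

By (9), $|\sigma(y)-\sigma(y')|\le|y-y'|^{1/N}$. So $\sigma$ extends continuously to $\overline{B'}$, still with values in $B(0,\varepsilon)$.

Let $y\in\partial B'$, and let $v$ point strictly into $B'$ at $y$. The curve $c(t)=\sigma(y+t^2v)$ is continuous near $0$ and $f\circ c$ is smooth, so $c$ is smooth. It is even, so $c'(0)=0$. Differentiating $f\circ c$ twice gives
$$f'(\sigma(y))\,c''(0)=2v.$$
Such vectors $v$ span $\mathbb R^n$. Thus $\sigma(y)$ is regular.

For each $y\in\partial B'$ we now have a local inverse of $f$ on a small ball centred at $y$, agreeing with $\sigma$ on $\overline{B'}$. If two of these balls meet, their intersection is connected and meets $\overline{B'}$. So the local inverses agree, and they extend $\sigma$ to a larger ball. This contradiction proves the claim.

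**Step 3: conclusion.** Regular points are dense. Otherwise $f$ has constant rank less than $n$ on some open set, so a fibre contains an embedded arc $\gamma$. Then $t\mapsto\gamma(|t|)$ violates the pseudo-immersion property.

Suppose $0$ is not regular. Then there are regular points $x_j$ and unit vectors $v_j$ with
$$|x_j|\le2^{-j},\qquad|f'(x_j)^{-1}v_j|\ge4^j.$$
For large $j$, let $\sigma_j$ be the section through $x_j$ from Step 2, and put
$$g_j(t)=\sigma_j\big(f(x_j)+2^{-j}(t-\tfrac12)v_j\big).$$
Then $\ell(g_j)=2^{-j}$, and $\max|g_j|\le2^{-j}+2^{-j/N}$ by (9). Lemma 5.1 applies with $\tau_j=j^{-2}$. But the $j$th path has speed at least $j^22^j$ at its midpoint, a contradiction. ∎

## 6. Proof of Theorem D

### Part 1

Let $\psi:Z\to X$ be a holomorphic homeomorphism, and let $F$ be an analytic plot in $X$. Locally $F$ extends to a holomorphic map $\widetilde F$, which takes values in $X$ by the identity theorem. The map $\psi^{-1}\circ\widetilde F$ is continuous, is defined on a complex manifold, and has a complex analytic graph. It is therefore holomorphic. So $\psi^{-1}\circ F$ is analytic, and $\psi^{-1}$ is diffeologically smooth by Theorem A.

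An injective holomorphic germ is finite, so it has a representative that is a homeomorphism onto an analytic set. That representative is thus an induction, and so is its restriction to the real points. Conversely, a holomorphic pseudo-immersion is locally injective by Lemma 4.1. ∎

### Part 2

Let $\mathcal A=f^*\mathbb R\{y\}\subset\mathbb R\{x_1,x_2\}$. This ring extension is finite. The map $f_{\mathbb C}$ is generically one-to-one exactly when the two rings have the same fraction field.

**Sufficiency.** Choose $\delta,\delta_1,\delta_2\in\mathbb R\{y\}$ with $\delta\circ f\ne0$ and $x_i\,(\delta\circ f)=\delta_i\circ f$. The closure of
$$\{(x,x'):x\ne x',\ f_{\mathbb C}(x)=f_{\mathbb C}(x')\}$$
is an analytic germ of dimension at most one with no component in the diagonal. So $f_{\mathbb C}$ is injective near each small point other than $0$. By Part 1 and Theorem B, it remains to check (c) when $g(0)=0$. Put $h=f\circ g$.

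If $\delta\circ h\not\equiv0$, then $g_i=(\delta_i\circ h)/(\delta\circ h)$ is meromorphic and integral over the ring of analytic germs. So it is analytic.

If $\delta\circ h\equiv0$, then $g$ takes values in the real germ $C=\{\delta\circ f=0\}$, which is a curve or a point. By hypothesis, $f_{\mathbb C}$ maps $C_{\mathbb C}$ homeomorphically onto an analytic germ. So $g$ is analytic by the proof of Part 1.

**Necessity of the condition on curves.** Let $f$ be an induction near $0$. Let $\gamma$ be a primitive real parametrization of a real branch, chosen so that one component of $f\circ\gamma$ is $\pm t^p$.

If $f_{\mathbb C}\circ\gamma$ is not injective, then $f(\gamma(t))=h(t^k)$ with $h$ analytic and $k\ge2$. The curve $\gamma(|t|^{2/k})$ then has the analytic image $h(t^2)$. It is not itself analytic, since the exponents of $\gamma$ are not all divisible by $k$. This contradicts (c).

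Suppose next that two distinct real branches $\gamma_1,\gamma_2$ have the same complex image. Then $f\circ\gamma_1=f\circ\gamma_2\circ\tau$ for a unique holomorphic germ $\tau$. By uniqueness $\tau$ is real, which contradicts the injectivity of $f$.

**Necessity of generic injectivity.** The normalization of $\mathcal A$ lies in $\mathbb R\{x_1,x_2\}$. Adjoining its generators to the components of $f$ preserves the induction property and the generic degree. So assume that $Z=f_{\mathbb C}(\mathbb C^2,0)$ is a normal surface germ. It is then smooth off $0$. By Theorem C, $f$ is an immersion at all small real points other than $0$.

Let $\xi$ be a real analytic vector field germ on $\mathbb R^m$ tangent to $Z$. The equation $f'\eta=\xi\circ f$ defines a meromorphic vector field $\eta$. As a denominator for $\eta$ we can use the sum of the squares of the $2\times2$ minors of $f'$, which has no real zero near $0$ other than possibly $0$. By (T2), for large $N$ each field $f_i^N\eta$ is $C^1$ near $0$ in $\mathbb R^2$.

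The flow of $f_i^N\eta$ is continuous, and $f$ carries it to the analytic flow of $y_i^N\xi$. So this flow is smooth, and hence $f_i^N\eta$ is smooth. Being also meromorphic, it is analytic, by formal divisibility. The $f_i$ have no common complex zero near $0$ except $0$, so $\eta$ is holomorphic by Hartogs's theorem.

By coherence, finitely many such fields $\xi$ span the tangent spaces of $Z\setminus\{0\}$ near $0$. Hence $f_{\mathbb C}$ is unramified off $0$. The punctured germ of $\mathbb C^2$ is simply connected, so $f_{\mathbb C}$ is the quotient map by a finite group $\Gamma$ of biholomorphic germs.

The group $\Gamma$ is stable under complex conjugation. So Cartan's coordinate change $x\mapsto|\Gamma|^{-1}\sum_{a\in\Gamma}a'(0)^{-1}a(x)$ is real, and we may assume that $\Gamma$ is linear.

For $a\in\Gamma$ put $b=a\bar a^{-1}$. Then $\bar b=b^{-1}$ and $b$ has finite order, so each eigenspace of $b$ is stable under conjugation. If $b\ne1$, it therefore acts by a nontrivial scalar on the complexification of some real line. This contradicts the condition on curves. So every $a\in\Gamma$ is real, and the injectivity of $f$ gives $\Gamma=\{1\}$. ∎

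### Part 3

Near $0$, the map $f_P$ is an immersion off $0$. By Theorem B, we need only decide whether (c) holds for germs with $g(0)=0$.

**No rational component through $0$.** Let $g$ be continuous with $f_P\circ g$ analytic. If $P\circ g\equiv0$, then $g\equiv0$. Otherwise $g=(g\,P(g))/P(g)$ extends to a meromorphic germ $(\mathbb C^2,0)\dashrightarrow\mathbb P^2$. Finitely many point blow-ups turn it into a holomorphic map $\tilde g$. The fibre $E$ over $0$ is a point or a connected union of rational curves.

Since $g$ tends to $0$ along real points, $0\in\tilde g(E)$. Since $P\circ g$ is holomorphic and vanishes at $0$, we have $\tilde g(E)\cap\mathbb C^2\subset\{P=0\}$. If $\tilde g(E)\ne\{0\}$, then by connectedness it contains a rational curve through $0$, contrary to the hypothesis. So $\tilde g(E)=\{0\}$. Thus $g$ is bounded near $0$ in $\mathbb C^2$, and hence holomorphic.

**A rational component through $0$.** Choose a nonconstant rational map $c:\mathbb P^1\dashrightarrow\mathbb C^2$ with $P\circ c=0$ and $c(0)=0$. Write
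$$c(a/w)=R(a,w)/Q(a,w),$$
where $Q$ and the two components of $R$ are homogeneous of degree $d\ge1$, $Q(0,1)=1$, and $a$ divides $R$.

Identify $\mathbb R^2$ with $\mathbb C$. The complex-valued analytic germs form the factorial ring $\mathcal R=\mathbb C\{z,\bar z\}$. Put $M=\deg P+1$. By the implicit function theorem there is $a\in\mathcal R$ with
$$a(0)=0,\qquad\bar a=Q(a,\bar z)^M.$$
Put $b=Q(a,\bar z)$. Since $a=O(|z|^2)$, the leading forms of $b$ and of $a=\bar b^M$ are $\bar z^d$ and $z^{dM}$. In particular, $b$ and $\bar b$ are coprime. Define
$$\gamma=c(a/\bar z)\in\frac{\bar b^M}{b}\,\mathcal R^2,\qquad g=\gamma+\bar\gamma.$$
Since $a/\bar z\to0$, the map $g$ is a continuous germ $(\mathbb R^2,0)\to(\mathbb R^2,0)$.

Let $p$ be a component of $f_P$. Then $p(\gamma)=0$, so $p(g)=p(\gamma+\bar\gamma)-p(\gamma)$. This is a combination of monomials of degree at most $M$ in the components of $\gamma$ and $\bar\gamma$, each containing a component of $\bar\gamma$. Hence $\bar b^Mp(g)\in\mathcal R$. By conjugation, $b^Mp(g)\in\mathcal R$. Coprimality gives $p(g)\in\mathcal R$, so $f_P\circ g$ is analytic.

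Suppose $g$ were analytic. Then both $b\gamma$ and $\bar b\gamma=\bar bg-\bar b\bar\gamma$ would be analytic. So $\gamma$ would be analytic, with $\gamma(0)=0$.

Treat $w=\bar z$ as an independent variable. Let $\lambda\ne0$ be a complex number that is not a pole of $c$. The curve $\{a=\lambda w\}$ passes through $0$ and is not contained in $\{w=0\}$, since $a(z,0)\not\equiv0$. On this curve $\gamma=c(\lambda)$. So $c(\lambda)=0$ for all such $\lambda$, a contradiction. Thus (c) fails. ∎

## 7. Proof of Theorem E

For $|rv^2|<4$ put
$$\Phi(r,v)=\int_0^1\frac{v\,e^{tv}\,dt}{1-rv^2t(1-t)}=\sum_{n\ge0}r^nv^{2n+1}\int_0^1t^n(1-t)^ne^{tv}\,dt.$$
Repeated integration by parts gives
$$v^{2n+1}\int_0^1t^n(1-t)^ne^{tv}\,dt=a_n(v)+b_n(v)e^v,$$
where $a_n,b_n$ are real polynomials of degree at most $n$ and $b_n(0)=(-1)^n(2n)!$. Define formal series
$$A(r,q)=\sum_nr^na_n(q/r),\qquad B(r,q)=\sum_nr^nb_n(q/r).$$
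The series $B$ diverges, and formally
$$\Phi(r,v)=A(r,rv)+B(r,rv)e^v.\tag{10}$$
For $(v,b)\in\mathbb C^2$ with $|v|<1$, define the injective analytic map
$$f(v,b)=\big(|v|^2,\ |v|^2v,\ b,\ \Phi(|v|^2,v)-be^v\big)\in\mathbb R\times\mathbb C^3.$$

**The map $f$ is not a pseudo-immersion.** By Borel's theorem, choose smooth complex-valued functions $\alpha,\beta$ on $\mathbb R\times\mathbb C$ with Taylor series $A,B$ at $0$. By (10), the smooth function
$$\psi(v)=\Phi(|v|^2,v)-\alpha(|v|^2,|v|^2v)-\beta(|v|^2,|v|^2v)e^v$$
is flat at $0$. For small $z\in\mathbb C$ put $v=z^2/\bar z$, with $v(0)=0$, and $b=\beta(|z|^2,z^3)$. This map is continuous but not differentiable at $0$. However,
$$f(v,b)=\big(|z|^2,\ z^3,\ \beta(|z|^2,z^3),\ \alpha(|z|^2,z^3)+\psi(z^2/\bar z)\big)$$
is smooth. For the last term, note that $\psi$ is flat, $|v|=|z|$, and each derivative of $v$ is bounded by a power of $1/|z|$.

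**The map $f$ satisfies (c).** Let $(v,b)$ be a continuous germ in real variables $(x,y)$, with $f(v,b)=(r,q,b,a)$ analytic. We must show that $v$ is analytic. This is clear if $v(0)\ne0$ or $r\equiv0$. So assume $v(0)=0$ and $r\not\equiv0$, and regard $v=q/r$ as a meromorphic germ.

After a linear change of coordinates, the substitution $y=xu$ turns $r$ into $\xi^k$, where $\xi$ is $x$ times a unit and $(\xi,u)$ are analytic coordinates. Since $|q|=r^{3/2}$, the quotient $v$ becomes analytic in $(\xi,u)$ and vanishes at $0$. The substitution embeds $\mathbb C[[x,y]]$ in $\mathbb C[[\xi,u]]$. In the larger ring, (10) gives
$$\big(b-B(r,q)\big)e^v=A(r,q)-a.$$

Suppose first that $b\ne B(r,q)$. Then $E=e^v$ lies in the fraction field of $\mathbb C[[x,y]]$, and $dv=dE/E$. A logarithmic derivative has at most simple poles. If $v$ had a pole along a prime element of $\mathbb C[[x,y]]$, then one of its partial derivatives would have a pole of order at least two there. So $r$ divides $q$ formally, and $v$ is analytic.

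Suppose instead that $b=B(r,q)$. Then $B(r,q)$ converges although $B$ diverges. By (T8), $dr\wedge dq=0$. So $q$ and $v$ depend on $\xi$ alone. The ring $\mathbb C\{\xi\}$ is finite over $\mathbb C\{\xi^k\}=\mathbb C\{r\}$, so $v$ is integral over $\mathbb C\{x,y\}$. This ring is integrally closed, so $v$ is analytic.

Finally, let $X$ be the image under $f$ of a small closed ball about $0$. It is compact and subanalytic. The inverse of $f$ on $X$ is analytic along every analytic $2$-plot, but it is not smooth along the plot constructed above. ∎
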